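# Low-scale leptogenesis with hierarchical GeV neutrinos and a real scalar singlet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The type-I seesaw model with two right-handed neutrinos (RHNs) and a real scalar singlet has been reported to explain the baryon asymmetry for a lightest RHN mass of 500 GeV and a mass splitting of 30%. In this paper, we show that the same Lagrangian is viable for $M_1=1$ GeV and $M_2/M_1=10$, with no new particle heavier than 10 GeV. We first find that $CPT$ invariance requires a term that is absent from the usual Boltzmann equations and that almost cancels the singlet-induced asymmetry in RHN decays. We then compute, in closed form, the charges that the singlet generates during RHN freeze-in. Their conversion into baryon number is inefficient for equally coupled RHNs but efficient for a hierarchical pair. We prove a lower bound on this efficiency that holds for both neutrino mass orderings and all leptonic phases. At our lightest benchmark point, the limiting constraint is big-bang nucleosynthesis.

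## I. Introduction

The baryon asymmetry of the Universe (BAU), $\eta_B\simeq6.1\times10^{-10}$ or $Y_B=n_B/s\simeq8.7\times10^{-11}$ [1], finds a natural explanation in leptogenesis [2]. For hierarchical RHNs, however, the standard scenario needs $M_1\gtrsim10^9$ GeV [3]. Resonant leptogenesis [4] and the Akhmedov-Rubakov-Smirnov (ARS) mechanism [5] reach much lower masses, but with two RHNs they rely on a near degeneracy. Proposed ways around this include a third RHN [6], primordial charges from another source [7], and thermal lepton-flavor coherences [8].

A real scalar singlet $S$ with a coupling $\alpha_{ij}SN_iN_j$ offers another possibility. Le Dall and Ritz [9] pointed out that it adds to the $CP$ asymmetry in $N_2$ decays. On this basis, Alanne, Hugle, Platscher and Schmitz [10] found solutions down to $M_1\simeq500$ GeV for $M_2=1.3\,M_1$. More recently, Spalding [11] reported a solution with three RHNs of masses 40, 200 and 1000 GeV.

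The singlet has also been studied in the ARS regime, where it can spoil the mechanism by thermalizing the RHNs [12]. Dias Astros and Vogl [13] discovered that, for nondiagonal $\alpha$, its thermal potential creates helicity charges in the RHNs and enhances the BAU. They considered a quasi-degenerate pair, with examples at $M_1\simeq M_2=1$ GeV and $\Delta M^2=10^{-4}$ and $10^{-2}\,{\rm GeV}^2$. Asaka et al. [14] studied the related effect of an initial RHN population produced by a higher-dimensional operator.

In this paper, we show that two RHNs and one singlet need no degeneracy even at the GeV scale. The key observation is that the charges of Ref. [13] are equal and opposite in $N_1$ and $N_2$, so that only a difference between the two relaxation rates converts them into baryon number. A mass hierarchy supplies this difference. We obtain the observed BAU for $M_1=1$ GeV and $\Delta M^2\simeq100\,{\rm GeV}^2$. This value of $M_1$ is 500 times below that of Ref. [10] and 40 times below that of Ref. [11]. We also derive a second source, from thermal $S\to NN$ decays, which operates for an electroweak-scale singlet.

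In Sec. II, we define the model and reexamine the decay scenario. In Sec. III, we solve the kinetic equations, and in Sec. IV we identify viable parameter values. Sec. V contains our conclusions. Two appendices collect the integrals and the proofs of our bounds.

## II. Real scalar singlet in the type-I seesaw model

### A. Couplings and masses

We use the model of Ref. [10],

$$
\begin{aligned}
-\mathcal L\supset{}&\Big[h_{\beta i}\,\ell_\beta N_iH+\tfrac12(M_i\delta_{ij}+\alpha_{ij}S)N_iN_j+{\rm H.c.}\Big]\\
&+\tfrac12m_0^2S^2+\mu S|H|^2+\tfrac12\lambda_{SH}S^2|H|^2+\tfrac14\lambda_SS^4 ,
\end{aligned}\tag{1}
$$

with $i=1,2$ and $\beta=e,\mu,\tau$. Except in Sec. II B, we set $\mu=0$ and $m_0^2>0$. The singlet then has no appreciable vacuum expectation value, and its mass is $m_S^2=m_0^2+\lambda_{SH}v^2/2$, where $v=246$ GeV.

The Casas-Ibarra parametrization [15] with complex angle $\theta$ gives $(h^\dagger h)_{ij}=2\sqrt{M_iM_j}\,\tilde m_{ij}/v^2$. Writing $\tilde m_i\equiv\tilde m_{ii}$,

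$$
\begin{aligned}
\tilde m_{1,2}&=\tfrac12\big[(m_a+m_b)\cosh(2\,{\rm Im}\,\theta)\mp(m_b-m_a)\cos(2\,{\rm Re}\,\theta)\big],\\
|\tilde m_{12}|^2&=\tilde m_1\tilde m_2-m_am_b .
\end{aligned}\tag{2}
$$

The nonzero light masses are $(m_a,m_b)\simeq(8.6,50.1)$ meV for normal ordering and $(49.2,49.9)$ meV for inverted ordering.

We define $\mathsf H^\beta_{ij}=h_{\beta i}h^*_{\beta j}$, $\mathsf H=\sum_\beta\mathsf H^\beta$ and $\mathsf A=\alpha\alpha^\dagger$. The relevant $CP$ invariants are

$$
J_\beta={\rm Im}\big(\mathsf H^\beta_{21}\mathsf A_{12}\big),\qquad J=\sum_\beta J_\beta={\rm Im}\big[(h^\dagger h)_{12}\mathsf A_{12}\big].\tag{3}
$$

As in Ref. [10], we take all singlet couplings to have the same size, $\alpha_{ij}=\alpha\,e^{i(\chi_i+\chi_j)}$, so that $|\mathsf A_{ij}|=2\alpha^2$. Then $J$ varies as a sine of $\chi_1-\chi_2$. We choose this phase such that $J=2\alpha^2|(h^\dagger h)_{12}|$.

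### B. $CP$ asymmetry in RHN decays

The equations solved in Refs. [9–11] contain the source $\varepsilon_2D_2\Delta_2$. Here $\varepsilon_2$ is the singlet-induced $CP$ asymmetry, $D_2$ is the rescaled rate density of $N_2\to\ell H$, and $\Delta_i=n_i/n_i^{\rm eq}-1$. The following version of the Nanopoulos-Weinberg argument [16] shows that this source is incomplete.

Write the Hamiltonian as $\mathcal H_0+\mathcal H_h$, where $\mathcal H_h$ is linear in $h$. Then $\mathcal H_0$ conserves the Standard Model (SM) charge $B-L$. For $m_S<2M_1$, it also conserves the total number of RHNs, up to reactions such as $NN\to HH^\dagger$. These are of higher order than the terms $\alpha\mu$ and $\alpha^2$ in $\varepsilon_2$.

Consider a state whose weights $p_m$ depend only on energy and total RHN number. At order $h^2$, the golden rule between eigenstates of $\mathcal H_0$ gives

$$
\frac{d(B-L)}{dt}=2\pi\sum_{m,n}p_m\,|\langle n|\mathcal H_h|m\rangle|^2\,\delta(E_n-E_m)\,\big[(B-L)_n-(B-L)_m\big].\tag{4}
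$$

$CPT$ maps each pair $(m,n)$ onto a pair with the same weight, energies and squared matrix element, but opposite charges. The sum therefore vanishes.

In such a state $N_1$ and $N_2$ share a chemical potential, so $\Delta_1=\Delta_2$ for classical statistics. A source linear in the $\Delta_i$ must thus be proportional to $\Delta_2-\Delta_1$. With $z=M_1/T$, the washout term $W$ and the normalization of Ref. [10], the singlet-induced asymmetry obeys

$$
\frac{dN_{B-L}}{dz}=-\varepsilon_2D_2(\Delta_2-\Delta_1)-WN_{B-L}.\tag{5}
$$

The added term is the $CP$ asymmetry of $N_1S\to\ell H$ after subtraction of the on-shell $N_2$. It comes from the same interference as $\varepsilon_2$, with the cuts interchanged.

Fast transitions $N_2\leftrightarrow N_1S$ drive $\Delta_2-\Delta_1$ to zero. In Appendix B, we show that, for thermal initial abundances and any amount of washout, Eq. (5) implies

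$$
|\eta_B|\le0.02\,|\varepsilon_2|\,\frac{\Gamma(N_2\to\ell H)}{\Gamma(N_2\to N_1S)} .\tag{6}
$$

Take the lightest solution of Ref. [10], $(M_1,M_2,m_S)=(500,650,100)$ GeV, with $\alpha=10^{-3}$. The two widths are 51 and about $2\times10^7$ times the Hubble rate at $T=M_2$. Equation (6) then requires $|\varepsilon_2|\gtrsim10^{-2}$, whereas $|\varepsilon_2|\sim\alpha\mu/(8\pi M_2)\lesssim10^{-4}$ for $\mu\lesssim1$ TeV.

The argument extends to a nonthermal $S$ if the weights also depend on the other $CPT$-even conserved numbers. It therefore concerns the electroweak benchmark of Ref. [11] as well, where the ratio of widths is about $5\times10^{-8}$. We have not solved that three-RHN system anew.

The mechanism below is not subject to this cancellation. It starts from empty RHN states, and its rates depend on the flavor coherence that builds up while they are being filled.

## III. Kinetic equations and an analytical solution

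We assume that the RHNs are absent after reheating and that $S$ is in equilibrium, with thermal mass squared $\kappa T^2$. At leading order, $\kappa=\lambda_S/4+\lambda_{SH}/6$.

The Hubble rate is $T^2/M_0$, with $M_0=7.1\times10^{17}$ GeV for $g_*=107.75$. We use the time variable $u=M_0/T$, for which $dt=du/T$, and the comoving momentum $x=k/T$. For $T\gg M_i$, the density matrix of the positive-helicity RHNs obeys

$$
\frac{d\rho}{du}=-i\big[\Omega+v_h\mathsf H+v_S\mathsf A,\rho\big]-\frac\gamma2\{\mathsf H,\rho-f_F\}+R\,\mathsf A+\dots\tag{7}
$$

For negative helicity, $\mathsf H$ and $\mathsf A$ are replaced by their complex conjugates. Here $f_F=(e^x+1)^{-1}$ and

$$
\Omega=\frac{u^2\,{\rm diag}(M_1^2,M_2^2)}{2xM_0^2},\qquad v_h=\frac1{8x},\qquad v_S=\frac1{24x}.\tag{8}
$$

The singlet potential $v_S$ follows from averaging $(M+\alpha S)(M+\alpha S)^\dagger/2k$ with $\langle S^2\rangle=T^2/12$, in agreement with Ref. [13]. For the SM damping rate we use the standard thermal average $\gamma=0.012$ [17].

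The dots in Eq. (7) stand for inverse singlet decays and Pauli blocking, both of order $\mathsf A\rho$, and for SM chemical potentials. We return to these in Sec. III B.

The function $R$ describes $S\to NN$, which the thermal mass opens at high temperature. Summed over the unobserved RHN, the squared amplitude is $\kappa T^2\mathsf A$. Integrating the Bose distribution over singlet energies above the threshold $(x+\kappa/4x)T$ gives

$$
R(x)=\frac{\kappa\,\lambda(x)}{16\pi x^2},\qquad\lambda(x)=-\ln\big(1-e^{-x-\kappa/4x}\big).\tag{9}
$$

### A. Charges generated by oscillations

The oscillation phase is $\varphi=(u/u_{\rm osc})^3/x$, where $u_{\rm osc}=M_0/T_{\rm osc}$ and

$$
T_{\rm osc}=\Big(\frac{\Delta M^2M_0}{6}\Big)^{1/3}=4.9\times10^5\,{\rm GeV}\,\Big(\frac{\Delta M^2}{{\rm GeV}^2}\Big)^{1/3},\tag{10}
$$

with $\Delta M^2=M_2^2-M_1^2$. We expand in $\mathsf Hu_{\rm osc}$ and $\mathsf Au_{\rm osc}$. At first order,

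$$
\rho_{12}=X_{12}\,E(u),\qquad X=\gamma f_F\mathsf H+R\mathsf A,\qquad E(u)=\int_0^udu'\,e^{i[\varphi(u)-\varphi(u')]}.\tag{11}
$$

The function $E$ is the same for both helicities. At second order, the coherence $\rho_{12}$ generates charges in two ways.

First, it changes the RHN populations through the potential $V=v_h\mathsf H+v_S\mathsf A$. Equation (7) gives $d(\rho_{11}-\rho_{22})/du\supset-4\,{\rm Im}(V_{21}\rho_{12})$. The difference between the two helicities is

$$
-8\,{\rm Im}(V_{21}X_{12})\,{\rm Re}\,E=8J\,(v_S\gamma f_F-v_hR)\,{\rm Re}\,E .\tag{12}
$$

The absorptive terms contribute equally to $\rho_{11}$ and $\rho_{22}$ in the $CP$-odd sector, so they drop out of this combination.

Second, RHN absorption creates SM leptons at the rate $\gamma\,{\rm Tr}[\mathsf H^\beta(\rho-f_F)]$, and antileptons for the other helicity. The net rate is

$$
-4\gamma\,{\rm Im}(\mathsf H^\beta_{21}X_{12})\,{\rm Im}\,E=-4\gamma R\,J_\beta\,{\rm Im}\,E+\mathcal O(h^4).\tag{13}
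$$

The $\mathcal O(h^4)$ term is the ordinary ARS source, which sums to zero over $\beta$. The singlet term does not.

Let $Q_i$ be the helicity asymmetry of $N_i$ and $y_\beta$ the charge $L_\beta-B/3$, both divided by the entropy density. Set $Q=(Q_1-Q_2)/2$. The time integral, evaluated in Appendix A, is

$$
\int_0^\infty du\,E=\frac{\Gamma(1/3)^2}{9}\,e^{i\pi/3}\,x^{2/3}u_{\rm osc}^2 .\tag{14}
$$

With $c_0=5\Gamma(1/3)^2/(2\pi^4g_*)=1.71\times10^{-3}$, we obtain

$$
Q=c_0Ju_{\rm osc}^2\!\int\!dx\,x^{8/3}(v_S\gamma f_F-v_hR)=9.4\times10^{-5}\,\gamma\,Ju_{\rm osc}^2\,(1-\delta),\tag{15}
$$

$$
y_\beta=-\sqrt3\,c_0J_\beta u_{\rm osc}^2\!\int\!dx\,x^{8/3}\gamma R=-5.9\times10^{-5}\,\gamma\,\kappa I(\kappa)\,J_\beta u_{\rm osc}^2 .\tag{16}
$$

Here $0\le\delta\le11\kappa$, and $I(\kappa)=\int dx\,x^{2/3}\lambda(x)$ decreases from 1.16 at $\kappa=0$ to 0.99 at $\kappa=1/4$. The sum $Q_1+Q_2$ arises only from absorptive terms and is of the same order as $y_\beta$.

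The $v_S$ term in Eq. (15) is the effect found in Ref. [13]. The terms proportional to $R$ are additional contributions of the same order in the Yukawa couplings.

### B. Transfer and washout

For $T\ll T_{\rm osc}$ the oscillations average out. The SM interactions then lead to the standard equations [17], which in our normalization read

$$
\begin{aligned}
\frac{dy_\beta}{du}&=\gamma\sum_i|h_{\beta i}|^2\big[Q_i-(Cy)_\beta\big],\\
\frac{dQ_i}{du}&=-\gamma\sum_\beta|h_{\beta i}|^2\big[Q_i-(Cy)_\beta\big].
\end{aligned}\tag{17}
$$

The spectator matrix is $C_{\beta\beta'}=(237\,\delta_{\beta\beta'}+20)/1422$, and its largest eigenvalue is $c=0.209$. Sphalerons freeze out at $T_{\rm sph}=131.7$ GeV [18] and leave $Y_B=-\frac{28}{79}\sum_\beta y_\beta$. The relevant exponents are

$$
w_i=\gamma\,\mathsf H_{ii}\frac{M_0}{T_{\rm sph}}=2.13\,\frac{M_i}{\rm GeV}\,\frac{\tilde m_i}{\rm eV}.\tag{18}
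$$

In addition, $S\leftrightarrow NN$ erases the charges $Q_i$. Two limits can be solved.

**Light singlet.** For $\kappa\ll10^{-2}$ and small $m_S$, this erasure and the charges in Eq. (16) are negligible. The evolution starts from $Q_1=-Q_2=Q$. In Appendix B, we show that Eq. (17) then gives $Y_B=\frac{28}{79}QF$, where, for $w_2\ge w_1$,

$$
F\ge F_{\min}=e^{-w_1}-1+\frac{w_2}{\Lambda}\big(1-e^{-\Lambda}\big),\qquad\Lambda=w_2+c\,(w_1+w_2).\tag{19}
$$

The bound does not depend on the flavor composition of $h$.

For weak couplings, $F\simeq w_2-w_1$. This difference essentially vanishes at the benchmark of Ref. [13], which has $w_1\simeq w_2$. For $w_1\ll1\ll w_2$, by contrast, $F_{\min}\simeq0.8$. In that case $N_2$ releases its charge into the plasma while $N_1$ retains the opposite charge. This gain offsets the earlier onset of oscillations for a large splitting.

**Strongly self-coupled singlet.** For $\kappa\sim1/4$, the singlet can erase the $Q_i$ before they reach the SM. Only Eq. (16) then survives, and it is washed out according to Eq. (17) with $Q_i=0$. The surviving fraction satisfies (Appendix B)

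$$
f\ge f_{\min}=1-\frac{\sqrt{\tilde m_1\tilde m_2}}{|\tilde m_{12}|}\Big(1-e^{-c(w_1+w_2)}\Big).\tag{20}
$$

To combine these results, we define

$$
q={\rm Tr}\,\mathsf A\;u_{\rm osc}=4\alpha^2u_{\rm osc},\qquad G=\frac{\sqrt{M_1M_2}}{(\Delta M^2\,{\rm GeV})^{1/3}},\tag{21}
$$

so that $Ju_{\rm osc}^2=2.38\times10^{-3}\,qG\,|\tilde m_{12}|/(0.1\,{\rm eV})$. Our main result is

$$
\boxed{\;Y_B=q\,G\,\frac{|\tilde m_{12}|}{0.1\,{\rm eV}}\times
\begin{cases}9.5\times10^{-10}\,F&\text{light singlet},\\[2pt]
6.0\times10^{-10}\,\kappa I(\kappa)\,f&\text{strongly self-coupled singlet}.\end{cases}\;}\tag{22}
$$

## IV. Viable parameter space for GeV-scale leptogenesis

Table I evaluates Eq. (22) at three points. The last two rows give the couplings for which the lower bound on $Y_B$ equals the observed value.

| | A | B | C |
|---|---|---|---|
| $M_1,\ M_2$ [GeV] | 1, 10 | 1.5, 4.5 | 5, 15 |
| $\tilde m_1,\ \tilde m_2$ [eV] | 0.4, 0.4 | 0.1, 0.1 | 0.06, 0.02 |
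| $m_S$ [GeV] | 7 | 7 | 100 |
| $\kappa$ | $4\times10^{-4}$ | $4\times10^{-4}$ | 1/4 |
| $T_{\rm osc}$ [$10^6$ GeV] | 2.3 | 1.3 | 2.9 |
| $G$ | 0.68 | 0.99 | 1.48 |
| $w_1,\ w_2$ | 0.85, 8.5 | 0.32, 0.96 | 0.64, 0.64 |
| $F_{\min}$ or $f_{\min}$ | 0.24 | 0.28 | 0.71 |
| lower bound on $Y_B/q$ | $6.2\times10^{-10}$ | $2.6\times10^{-10}$ | $4.3\times10^{-11}$ |
| $q$ | 0.14 | 0.34 | 2.0 |
| $\alpha$ | $3.3\times10^{-7}$ | $3.9\times10^{-7}$ | $1.4\times10^{-6}$ |

*Table I. Benchmark points for normal ordering, valid for all PMNS phases. Points A and B have $\lambda_S=\lambda_{SH}=10^{-3}$. They also apply to inverted ordering, where $Y_B/q$ is lower by 1% and 11%, respectively.*

At point C, the $\tilde m_i$ are of the size of the light neutrino masses, so the seesaw formula involves no cancellation. Its quartic couplings are of order one, within the range $|\lambda_i|<3$ adopted in Ref. [10]. We now estimate the effects omitted from Eq. (22).

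**Expansion parameters.** By $T_{\rm osc}$, the two potentials have produced phases $\mathsf H_{22}u_{\rm osc}/8\lesssim5\times10^{-3}$ and $q/24<0.1$ at $x=1$. The occupation numbers at $x=1$ are below $10^{-2}$. At point C, modes with $x\lesssim0.15$ approach saturation, but they carry only about 2% of $I(\kappa)$. Their Pauli blocking reduces the production of harder modes by less than 10%. SM helicity flips are suppressed by $M_2^2/T^2$ and change the late-time rates by a few percent at most.

**Erasure at points A and B.** By Eq. (9), singlet decays produce each helicity of $N_i$ at a rate density of at most $\mathsf A_{ii}\kappa T^4/(192\pi)$. Each reaction involves two RHNs, and the susceptibility per helicity is $T^2/12$. The relaxation rate of $Q_i$ is thus at most about $\mathsf A_{ii}\kappa T/8\pi$. Including the vacuum mass and the channel $N_2\to N_1S$, the integrated exponent is

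$$
w_S\lesssim\frac{\mathsf A_{ii}M_0}{8\pi T_{\rm sph}}\Big(\kappa+\frac{m_S^2+M_2^2}{3T_{\rm sph}^2}\Big)\lesssim0.2 .\tag{23}
$$

**Erasure at point C.** Once the soft partner states are filled, inverse decays relax a hard mode at the rate $\mathsf A_{ii}\kappa T\ln2/(16\pi x^2)$. At $x=3$ this is 13 times the SM rate $\gamma\mathsf H_{ii}T$. The choice $w_1=w_2$ also cancels the leading leakage of $Q$ into the SM. The remaining corrections are of order 10%.

**Momentum averaging.** The largest uncertainty comes from treating $\gamma$ as a constant, which is expected to affect $Y_B$ by a factor of order one (see Ref. [19]). Since $q\ll24$, such a factor can be absorbed into $\alpha^2$. The same holds for any $\alpha$-independent contribution, such as the small ordinary ARS term. At point B, $F_{\min}$ stays above 0.2 if $\gamma$ is halved or doubled. Point A is closer to the edge, as the bound in Eq. (19) becomes uninformative there if $\gamma$ is doubled.

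**Scalar sector.** The portal keeps $S$ in equilibrium at a rate of about $6\times10^{-4}\lambda_{SH}^2T$. For $\lambda_{SH}=10^{-3}$, this exceeds the Hubble rate at $T_{\rm osc}$ by more than a factor of 100. The singlet does not mix appreciably with the Higgs boson, and it decays promptly into RHNs. At points A and B, ${\rm BR}(h\to SS)\simeq10^{-3}$, well below present limits. At point C this decay is closed.

**Nucleosynthesis.** The RHN lifetimes must be shorter than about 0.02 s [20]. The invisible width is $G_F^2M_i^4\tilde m_i/(96\pi^3)$. For $M_i\ge1$ GeV, the other flavor-independent neutral-current channels at least double it [21]. Hence

$$
\tau_i\lesssim7.2\times10^{-3}\,{\rm s}\;\Big(\frac{\rm GeV}{M_i}\Big)^4\,\frac{\rm eV}{\tilde m_i}.\tag{24}
$$

This gives $\tau_1\lesssim0.018$ s, $0.014$ s and $2\times10^{-4}$ s at points A, B and C. It is this constraint that dictates the large $\tilde m_1$ at point A. For lighter $N_1$ it would push $w_1$ above one.

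The $N_1$ decays occur at $T_D\simeq0.86\,{\rm MeV}\,(\tau_1/{\rm s})^{-1/2}$. For a relic yield $Y_N\lesssim5\times10^{-3}$, they dilute the BAU by about $(1+4Y_NM_1/3T_D)^{3/4}\lesssim2$. This is compensated by raising $\alpha$ in Table I by at most $\sqrt2$, which keeps the expansion valid and $w_S$ well below one.

The active-sterile mixings, $\tilde m_i/M_i\le4\times10^{-10}$, lie far below laboratory bounds.

## V. Conclusions and outlook

We have revisited leptogenesis in the seesaw model with two RHNs and a real scalar singlet. $CPT$ invariance suppresses the singlet-induced decay asymmetry whenever $N_2\leftrightarrow N_1S$ is fast, as it is in the 500 GeV solution of Ref. [10]. The model is nevertheless viable at much lower masses. During freeze-in, the singlet generates charges at order $h^2\alpha^2$, and a hierarchical spectrum converts them efficiently into baryon number. Equation (22), together with the bounds in Eqs. (19) and (20), reproduces the BAU for $M_1=1$ GeV and $M_2=10$ GeV.

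Unlike strong-washout leptogenesis, this scenario depends on the initial state. It needs a negligible RHN abundance after reheating and a reheating temperature well above $T_{\rm osc}\sim10^6$ GeV. Our results hold at leading order and use the standard momentum-averaged SM rate. A momentum-resolved calculation would sharpen the required value of $\alpha$ and would cover intermediate values of $\kappa$, where Eqs. (15) and (16) both matter. It would also be interesting to study the decay chain $h\to SS\to4N$, whose rate does not depend on the small active-sterile mixing.

## Appendix A: Integrals

Set $\sigma=u/(x^{1/3}u_{\rm osc})$ and $u'=ru$. The integral in Eq. (14), familiar from the ARS mechanism [5, 17], is $x^{2/3}u_{\rm osc}^2$ times

$$
\int_0^1\!dr\!\int_0^\infty\!d\sigma\,\sigma\,e^{i\sigma^3(1-r^3)}=\frac{\Gamma(2/3)}3\,e^{i\pi/3}\!\int_0^1\!\frac{dr}{(1-r^3)^{2/3}}=\frac{\Gamma(1/3)^2}9\,e^{i\pi/3}.\tag{A1}
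$$

The momentum measure is $(T^3/s)\,x^2dx/2\pi^2$, with $T^3/s=45/(2\pi^2g_*)$. Expanding the distributions in exponentials gives

$$
\begin{aligned}
\int_0^\infty dx\,x^{5/3}f_F&=\Gamma(8/3)\,(1-2^{-5/3})\,\zeta(8/3)=1.324,\\
I(\kappa)&=2\Big(\frac\kappa4\Big)^{5/6}\sum_{n\ge1}\frac{K_{5/3}(n\sqrt\kappa)}{n},\\
\int_0^\infty dx\,x^{-1/3}\lambda&\le\Gamma(2/3)\,\zeta(5/3)=2.88 .
\end{aligned}\tag{A2}
$$

Therefore $\delta\le(2.88\,\kappa/128\pi)/(1.324\,\gamma/24)<11\kappa$.

## Appendix B: Bounds

**Equation (6).** We neglect $NN\to HH^\dagger$, as is done in the viable region of Ref. [10]. The abundances, normalized to one at $z=0$, then obey

$$
N_2'=-D_2\Delta_2-j,\qquad N_1'=-D_1\Delta_1+j,\qquad j=D_{21}(\Delta_2-\Delta_1).\tag{B1}
$$

Here $D_2/D_{21}$ is the constant ratio of widths in Eq. (6). If one $\Delta_i$ vanishes while the other is nonnegative, then $N_i'\ge0>N_i^{{\rm eq}\,\prime}$. Both $\Delta_i$ therefore remain nonnegative.

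Adding the two equations gives $N_1+N_2+\int_0^z(D_1\Delta_1+D_2\Delta_2)=2$. It follows that $U=\int_0^zj=1-N_2-\int_0^zD_2\Delta_2$ lies in $[-1,1]$.

The solution of Eq. (5) at the final time $z_f$ is $-\varepsilon_2(D_2/D_{21})\int U'\,b\,dz$, where $b=\exp(-\int_z^{z_f}W)$ increases to one. Integration by parts bounds the modulus of the integral by 2. With $\eta_B\simeq0.01\,N_{B-L}$, this yields Eq. (6).

**Equation (19).** Define the five-component vectors $\psi=(Q_1,Q_2,C^{1/2}y)$ and $b_{\beta i}=(e_i,-C^{1/2}e_\beta)$, where $e_i$ and $e_\beta$ are unit vectors. Equation (17) is solved by $\psi\to\mathcal G\psi$, with

$$
\mathcal G=e^{-K},\qquad K=\sum_{\beta,i}w_{\beta i}\,b_{\beta i}b_{\beta i}^T,\qquad w_{\beta i}=\gamma|h_{\beta i}|^2\frac{M_0}{T_{\rm sph}} .\tag{B2}
$$

The matrix $K$ is symmetric and positive semidefinite, with $K_{ii}=w_i$. The triangle and Cauchy-Schwarz inequalities give

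$$
\psi^TK\psi\le\Big(\sqrt{w_2(Q_1^2+Q_2^2)}+\sqrt{c\,(w_1+w_2)}\;|C^{1/2}y|\Big)^2\le\Lambda\,|\psi|^2 ,\tag{B3}
$$

so the eigenvalues of $K$ lie in $[0,\Lambda]$.

Equation (17) conserves $Q_1+Q_2+\sum_\beta y_\beta$. For the initial vector $(Q,-Q,0)$, the symmetry $\mathcal G_{12}=\mathcal G_{21}$ then gives $\sum_\beta y_\beta=-Q\,(\mathcal G_{11}-\mathcal G_{22})$. Thus $F=\mathcal G_{11}-\mathcal G_{22}$.

Each $\mathcal G_{ii}$ is an average of $e^{-t}$ over the spectrum of $K$, in which $t$ has mean $w_i$. Jensen's inequality gives $\mathcal G_{11}\ge e^{-w_1}$. On $[0,\Lambda]$ the function $e^{-t}$ lies below its chord, so $\mathcal G_{22}\le1-(w_2/\Lambda)(1-e^{-\Lambda})$. Subtracting the two bounds gives Eq. (19).

**Equation (20).** Let $d_\beta=|h_{\beta1}|^2+|h_{\beta2}|^2$, $p_\beta=\sqrt{d_\beta}$ and $r_\beta=J_\beta/\sqrt{d_\beta}$. For $Q_i=0$, Eq. (17) gives

$$
f=\frac{p^Te^{-K'}r}{p^Tr},\qquad K'_{\beta\beta'}=\gamma\frac{M_0}{T_{\rm sph}}\,p_\beta C_{\beta\beta'}p_{\beta'} .\tag{B4}
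$$

The eigenvalues of $K'$ lie between 0 and $c(w_1+w_2)$. Hence

$$
|1-f|\le\big(1-e^{-c(w_1+w_2)}\big)\,\frac{|p|\,|r|}{J}.\tag{B5}
$$

We have $|p|^2=\mathsf H_{11}+\mathsf H_{22}$. Since $ab/(a+b)$ is concave and homogeneous,

$$
|r|^2\le|\mathsf A_{12}|^2\sum_\beta\frac{|h_{\beta1}h_{\beta2}|^2}{d_\beta}\le|\mathsf A_{12}|^2\,\frac{\mathsf H_{11}\mathsf H_{22}}{\mathsf H_{11}+\mathsf H_{22}} .\tag{B6}
$$

Inserting $J=|\mathsf A_{12}\mathsf H_{12}|$ gives Eq. (20).

## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] M. Fukugita and T. Yanagida, Phys. Lett. B 174, 45 (1986).

[3] S. Davidson and A. Ibarra, hep-ph/0202239.

[4] A. Pilaftsis and T. E. J. Underwood, hep-ph/0309342.

[5] E. K. Akhmedov, V. A. Rubakov and A. Yu. Smirnov, hep-ph/9803255; T. Asaka and M. Shaposhnikov, hep-ph/0505013.

[6] M. Drewes and B. Garbrecht, arXiv:1206.5537.

[7] M. A. Mojahed and S. Weber, arXiv:2601.00063.

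[8] S.-P. Li and A. Pilaftsis, arXiv:2601.15921 and arXiv:2604.06493.

[9] M. Le Dall and A. Ritz, arXiv:1408.2498.

[10] T. Alanne, T. Hugle, M. Platscher and K. Schmitz, arXiv:1812.04421.

[11] A. Spalding, arXiv:2609.24990.

[12] I. Flood, R. Porto, J. Schlesinger, B. Shuve and M. Thum, arXiv:2109.10908.

[13] M. Dias Astros and S. Vogl, arXiv:2412.14044.

[14] T. Asaka, S. Eijima, H. Ishida, K. Minogawa and T. Yoshii, arXiv:1704.02692.

[15] J. A. Casas and A. Ibarra, hep-ph/0103065.

[16] D. V. Nanopoulos and S. Weinberg, Phys. Rev. D 20, 2484 (1979).

[17] M. Drewes, B. Garbrecht, D. Gueter and J. Klarić, arXiv:1606.06690.

[18] M. D'Onofrio, K. Rummukainen and A. Tranberg, arXiv:1404.3565.

[19] J. Ghiglieri and M. Laine, arXiv:1711.08469.

[20] A. Boyarsky, M. Ovchynnikov, O. Ruchayskiy and V. Syvolap, arXiv:2008.00749.

[21] K. Bondarenko, A. Boyarsky, D. Gorbunov and O. Ruchayskiy, arXiv:1805.08567.
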